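\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bg}{\bm{g}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bbeta}{\bm{\beta}}

\title{Why Does the First Spurious Variable Arrive So Early?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under an independent Gaussian design with many effects of equal size, forward stepwise, the lasso, and least angle regression all select an irrelevant variable very early. Su (2018) found the asymptotic value of the logarithm of its rank. We give a short, self-contained proof of this theorem that handles the three procedures, and both the upper and the lower bound, in one argument. A single inequality for the Gram matrix shows that each procedure begins by sorting the marginal correlations, up to a polynomially small error. The rank is therefore squeezed between two binomial counts whose means are asymptotically equal.

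Without further work, the proof allows a wider range of sparsity levels and shows that, for strong effects, the rank divided by an explicit scale is asymptotically exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a response $\by \in \R^n$ follows the linear model
\[
\by = \bX\bbeta + \bz,
\]
with an $n \times p$ design $\bX$, noise $\bz$, and a coefficient vector $\bbeta$ having $k$ nonzero entries. Call the $k$ corresponding variables signal variables, and the others noise (or spurious) variables. Forward stepwise, the lasso \citep{tibshirani1996}, and least angle regression \citep{efron2004} each bring variables into the model one at a time. Let $T$ be the rank of the first noise variable, that is, one plus the number of signal variables that enter before it.

When $\bbeta$ is very sparse and the effects are strong, all signal variables can be recovered without a mistake \citep{tropp2004,wainwright2009}. For denser $\bbeta$, \citet{su2017} showed that true and false selections are interleaved on the lasso path. \citet{su2018} then located the first false selection. For an independent Gaussian design and strong effects of equal size, he proved that all three procedures satisfy $\log T = (1+o_{\P}(1))R$, where
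\begin{equation}\label{eq:R}
R = \sqrt{\frac{2n\log p}{k}} - \frac{n}{2k} + \log\frac{n}{2p\log p},
\end{equation}
and that the upper bound remains valid for effects of any strength. Later, \citet{wang2022} showed that with very unequal effects the lasso can postpone its first mistake until about step $n/(2\log p)$. For equal effects they refer to \citet{su2018}, whose proof is the only one we know.

That proof uses ten lemmas and four separate arguments: an upper and a lower bound for the lasso and least angle regression, and another pair for forward stepwise. It tracks the order statistics of the signal correlations along a path fitted on the true support. It also needs a restricted isometry bound to stop the lasso from dropping variables, and a union bound over all small submodels to control forward stepwise.

The proof given here has two steps. The first is deterministic. One inequality, display \eqref{eq:key} below, shows that the lasso drops nothing early on and that each procedure ranks the remaining variables almost exactly by $|\bX_j^\top\by|$. The second step conditions on the largest noise correlation and counts the signal correlations above it, which calls only for the mean and variance of a binomial variable. No intermediate order statistics, restricted paths, or restricted isometry constants are involved. Because the first step loses so little, we obtain the limit law of $T$ itself. This bears on a question left open by \citet{su2018}, namely why $T$ varies so much between replicates.

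Several ingredients are borrowed. From \citet{su2018} we keep the comparison with marginal correlations, its control through pairwise inner products of columns, the auxiliary normal variable that makes the correlations independent, and the use of signs to exclude drop-outs. Estimates based on the largest inner product between columns are standard in sparse approximation \citep{tropp2004}. Conditions that prevent drop-outs appear in \citet{efron2004}, \citet{donoho2008}, and \citet{duan2011}, and part (a) of Lemma~\ref{lm:greedy} is a local version of the diagonal dominance criterion in the last of these. The lasso and marginal regression were compared in other regimes by \citet{genovese2009}. What we add is the single estimate covering all three procedures, and the conditional count that replaces the rest of the argument.

\section{Explaining the Early Arrival}\label{sec:main}

\subsection{Locating the first spurious variable}\label{sec:locating}

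Limits are taken along a sequence of problems in which $k, n, p \to \infty$. The parameters $M$ and $\sigma$ below may change along the sequence.

\begin{assumption}\label{ass}
The entries of $\bX$ are independent $\N(0,1/n)$, and $\bz \sim \N(\bm 0,\sigma^2\bI)$ is independent of $\bX$, with $\sigma \ge 0$. We have $\beta_j = M \ne 0$ on a fixed set $S$ of size $k$, and $\beta_j = 0$ elsewhere. For some positive constants $c_1,\dots,c_4$,
\[
\frac{c_1p}{\log^{c_2}p} \le n \le c_3p, \qquad k \le \min\{0.99p,\ c_4 n\log^{0.99}p\}, \qquad \frac{k\log p}{n} \to \infty.
\]
\end{assumption}

This is the assumption of \citet{su2018}, except that he requires $k/n$ to be bounded away from zero, which is stronger than our last condition.

We next fix the description of the procedures. As in \citet{su2018}, there is no intercept and the columns $\bX_j$ are not normalized. Each procedure maintains an active set $A$, initially empty, a coefficient vector $\bb$ supported on $A$, and the residual $\br = \by - \bX\bb$. Each inactive variable $i$ has a \emph{score} $C_i \ge 0$.
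\begin{itemize}
\item In \emph{forward stepwise}, $\bb$ is the least-squares fit on $A$, so $\bX_A^\top\br = \bm 0$. The score is $C_i = |\bX_i^\top\br|/w_i$, where $w_i$ is the distance from $\bX_i$ to the span of the active columns (and $C_i = 0$ if $w_i = 0$). Thus $C_i^2$ is the decrease in the residual sum of squares from adding $i$.
\item In \emph{least angle regression}, $C_i = |\bX_i^\top\br|$. The level $\lambda = \|\bX^\top\br\|_\infty$ decreases continuously from $\|\bX^\top\by\|_\infty$ to $0$, and a variable enters when its score reaches $\lambda$. The active variables satisfy $\bX_A^\top\br = \lambda\bs$, where the sign $s_j = \pm1$ is fixed when $j$ enters. The vector $\bb$ moves in the direction $\bd$ that is supported on $A$ and solves $\bX_A^\top\bX\bd = \bs$.
\item The \emph{lasso} path consists of the minimizers of $\frac12\|\by - \bX\bb\|^2 + \lambda\|\bb\|_1$, which are almost surely unique for our design. It is traced by least angle regression with one change: an active variable $j$ is dropped when $b_j$ is about to take the sign opposite to $s_j$ \citep{efron2004,tibshirani2013}.
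\end{itemize}
In all three cases, an entering variable has the largest score at that moment, with ties broken arbitrarily, and the procedure does not stop while some score is positive. The order of entry is unchanged if $\by$ is multiplied by a positive number.

\begin{theorem}\label{thm:log}
Under Assumption~\ref{ass}, with $R$ as in \eqref{eq:R}, each of the three procedures satisfies
\[
\log T \le (1+o_{\P}(1))R.
\]
If moreover $n\sigma^2/(kM^2) \to 0$, then $\log T = (1+o_{\P}(1))R$.
\end{theorem}

When $k/n$ is bounded away from zero, the extra condition follows from $\sigma/M \to 0$. Hence Theorem~\ref{thm:log} contains Theorems 1 and 2 of \citet{su2018}, including the relaxed noise condition that he mentions after them.

We deduce it from a finer statement. Write $Q(x) = \P(\N(0,1) > x)$, and define $\tau$, $\theta$, $t$, and $\Lambda$ by
\begin{equation}\label{eq:defs}
\tau^2 = \frac{kM^2}{n} + \sigma^2, \qquad \theta = \frac{|M|}{\tau}, \qquad Q(t) = \frac{1}{2(p-k)}, \qquad \Lambda = \frac{k}{p-k}\,\e^{-\theta^2/2}\cosh(\theta t).
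\end{equation}

\begin{theorem}\label{thm:law}
Under Assumption~\ref{ass}, each of the three procedures satisfies $T = O_{\P}(1+\Lambda)$. If moreover $\Lambda \to \infty$, then $T/\Lambda$ converges in distribution to the exponential law with mean one.
\end{theorem}

The condition $\Lambda \to \infty$ holds whenever $n\sigma^2/(kM^2)$ is bounded, as \eqref{eq:logLambda} below shows. In that case $\log T$ concentrates in relative terms, but $T$ fluctuates on the scale of its own size.

\subsection{Agreement of lasso and least angle regression}\label{sec:agree}

The proof of Theorem~\ref{thm:law} shows that, with probability tending to one, the lasso drops no variable before its first false selection. So there is no ambiguity in the meaning of $T$. The same estimate recovers Theorem 3 of \citet{su2018}, with an explicit constant.

\begin{theorem}\label{thm:drop}
Let $\bX$ have independent $\N(0,1/n)$ entries, with $p \ge 2$. With probability at least $1-p^{-2}$, whatever the response, the lasso drops no variable until it has selected
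\[
\min\left\{\left\lceil \tfrac{1}{26}\sqrt{n/\log p}\,\right\rceil,\ p\right\}
\]
variables.
\end{theorem}

\subsection{Intuition and interpretation}\label{sec:intuition}

This subsection is informal, and the proofs do not rely on it. Two columns of $\bX$ have an inner product of order $n^{-1/2}$, up to logarithms. Fitting $m$ variables therefore changes the correlations of the others by about $m/\sqrt n$ times the largest correlation. Since $T$ turns out to be $p^{o(1)}$, the first mistake is made long before this change matters.

After scaling, the marginal correlations are essentially independent, with law $\N(\pm\theta,1)$ for signal variables and $\N(0,1)$ for noise variables. The shift $\theta$ is at most $\sqrt{n/k}$ however large $M$ is, because each effect must be seen against the other $k-1$ effects. The largest noise correlation is near $t$ in absolute value. Writing $\phi$ for the standard normal density, the odds that a correlation of this size belongs to a signal variable are
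\[
\frac{k\,[\phi(t-\theta) + \phi(t+\theta)]}{2(p-k)\,\phi(t)} = \Lambda.
\]
Going down the sorted list is thus like tossing a coin with odds $\Lambda$ until the first failure. The waiting time is geometric, and it is nearly exponential when $\Lambda$ is large.

\section{Discussion}\label{sec:discussion}

The three procedures share the same prediction because, up to the first mistake, they are all close to marginal screening. The lemma that says so is deterministic and applies to any design with nearly orthonormal columns. Normality serves only to bound the inner products of the columns and to describe the marginal correlations.

Some questions remain. \citet{su2018} suggested that his prediction may hold down to $k = n/(2\log p)$. Theorem~\ref{thm:log} reaches every $k \gg n/\log p$, but not this endpoint. Near it, $T$ is expected to be much larger than $\sqrt n$, and our comparison with marginal screening no longer applies. Strongly correlated designs are also outside the method. Finally, our results are asymptotic. The proof replaces factors such as $t/(t-\theta)$ by $1$, so we do not claim that $\Lambda$ predicts $T$ better than $\e^R$ in problems of moderate size.

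\begin{thebibliography}{99}

\bibitem[Donoho and Tsaig(2008)]{donoho2008}
D.~L. Donoho and Y.~Tsaig.
Fast solution of $\ell_1$-norm minimization problems when the solution may be sparse.
\emph{IEEE Transactions on Information Theory}, 54(11):4789--4812, 2008.

\bibitem[Duan et~al.(2011)]{duan2011}
J.~Duan, C.~Soussen, D.~Brie, J.~Idier, and Y.-P. Wang.
A sufficient condition on monotonic increase of the number of nonzero entry in the optimizer of $\ell_1$ norm penalized least-square problem.
arXiv:1104.3792, 2011.

\bibitem[Efron et~al.(2004)]{efron2004}
B.~Efron, T.~Hastie, I.~Johnstone, and R.~Tibshirani.
Least angle regression.
\emph{The Annals of Statistics}, 32(2):407--499, 2004.

\bibitem[Genovese et~al.(2009)]{genovese2009}
C.~R. Genovese, J.~Jin, and L.~Wasserman.
Revisiting marginal regression.
arXiv:0911.4080, 2009.

\bibitem[Su(2018)]{su2018}
W.~J. Su.
When is the first spurious variable selected by sequential regression procedures?
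\emph{Biometrika}, 105(3):517--527, 2018. arXiv:1708.03046.

\bibitem[Su et~al.(2017)]{su2017}
W.~Su, M.~Bogdan, and E.~J. Cand\`es.
False discoveries occur early on the lasso path.
\emph{The Annals of Statistics}, 45(5):2133--2150, 2017.

\bibitem[Tibshirani(1996)]{tibshirani1996}
R.~Tibshirani.
Regression shrinkage and selection via the lasso.
\emph{Journal of the Royal Statistical Society, Series B}, 58(1):267--288, 1996.

\bibitem[Tibshirani(2013)]{tibshirani2013}
R.~J. Tibshirani.
The lasso problem and uniqueness.
\emph{Electronic Journal of Statistics}, 7:1456--1490, 2013.

\bibitem[Tropp(2004)]{tropp2004}
J.~A. Tropp.
Greed is good: algorithmic results for sparse approximation.
\emph{IEEE Transactions on Information Theory}, 50(10):2231--2242, 2004.

\bibitem[Wainwright(2009)]{wainwright2009}
M.~J. Wainwright.
Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso).
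\emph{IEEE Transactions on Information Theory}, 55(5):2183--2202, 2009.

\bibitem[Wainwright(2019)]{wainwright2019}
M.~J. Wainwright.
\emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}.
Cambridge University Press, 2019.

\bibitem[Wang et~al.(2022)]{wang2022}
H.~Wang, Y.~Yang, and W.~J. Su.
The price of competition: effect size heterogeneity matters in high dimensions.
arXiv:2007.00566, revised 2022.

\end{thebibliography}

\appendix

\section{Proofs}\label{sec:proofs}

Let $\bG = \bX^\top\bX$, and let $\mu$ be the largest absolute entry of $\bG - \bI$. We use two textbook tail estimates. The first is $Q(x) \sim \phi(x)/x$ as $x \to \infty$. The second is
\begin{equation}\label{eq:chi}
\P\left(|\chi^2_n/n - 1| \ge x\right) \le 2\e^{-nx^2/8} \qquad \text{for } 0 < x < 1
\end{equation}
\citep[Example 2.11]{wainwright2019}.

\subsection{Theorems \ref{thm:log} and \ref{thm:law}}

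We need three lemmas, which are proved at the end of this subsection.

\begin{lemma}\label{lm:greedy}
Fix any design and response, put $\bu = \bX^\top\by$, and let $m \ge 1$ be an integer with $m\mu \le 1/4$. As long as at most $m$ variables are active,
\begin{itemize}
\item[(a)] the lasso drops no variable;
\item[(b)] in each of the three procedures, $\big|C_i - |u_i|\big| \le 12m\mu\|\bu\|_\infty$ for every inactive $i$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:coherence}
If $\bX$ has independent $\N(0,1/n)$ entries, then $\P(\mu \ge x) \le 2p^2\e^{-nx^2/8}$ for $0 < x < 1$.
\end{lemma}

\begin{lemma}\label{lm:gauss}
Under Assumption~\ref{ass}, let $\bu = \sqrt n\,\bX^\top\by/\|\by\|$. On an enlarged probability space there is a vector $\bg \sim \N(\bm 0,\bI_p)$ with $\|\bu - \bg - \bbeta/\tau\|_\infty = O_{\P}(k^{-1/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
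Assumption~\ref{ass} gives $n = p^{1+o(1)}$, $k \ge n/\log p$ eventually, $t \sim \sqrt{2\log p}$, and $\theta \le \sqrt{n/k} = o(t)$. Take $\bu$ and $\bg$ from Lemma~\ref{lm:gauss}, and set
\[
Z_j = |g_j + \beta_j/\tau|, \qquad V = \max_{j \notin S} Z_j, \qquad N(x) = \#\{j \in S : Z_j \ge x\}.
\]
The $Z_j$ are independent. Also put $m = \lceil n^{1/4}\rceil$ and $\delta = n^{-1/5}$.

\medskip\noindent\emph{Step 1: counting.}
From $Q(x) \sim \phi(x)/x$ and the definition of $t$,
\begin{equation}\label{eq:mills}
Q(t+a) = (1+o(1))\,\frac{\e^{-at - a^2/2}}{2(p-k)} \qquad \text{whenever } a = o(t).
\end{equation}
Hence, for each fixed $a$,
\[
\P(V \le t + a/t) = \big[1 - 2Q(t+a/t)\big]^{p-k} \to \exp(-\e^{-a}).
\]
It follows that $V = t + O_{\P}(1/t)$, and that $W = \e^{-t(V-t)}$ converges in distribution to the exponential law with mean one.

Let $x$ be either $V+\delta$ or $V-\delta$, so that $x > 0$ with probability tending to one. Given $V$, the count $N(x)$ is binomial with mean $k[Q(x-\theta) + Q(x+\theta)]$. Apply \eqref{eq:mills} with $a = x - t \mp \theta$. Since $x - t = O_{\P}(1/t)$, $\theta = o(t)$, and $\delta t \to 0$, this mean equals
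\[
(1+o_{\P}(1))\,\frac{k}{2(p-k)}\,\e^{-t(x-t)}\,\e^{-\theta^2/2}\big(\e^{\theta t} + \e^{-\theta t}\big) = (1+o_{\P}(1))\Lambda W.
\]
The variance of a binomial variable is at most its mean, so Chebyshev's inequality, applied conditionally on $V$, gives
\begin{equation}\label{eq:count}
N(V \pm \delta) = (1+o_{\P}(1))\Lambda W + O_{\P}(\sqrt\Lambda).
\end{equation}
Now $\Lambda \le 99\e^{\theta t} = p^{o(1)}$, whereas $m = p^{1/4+o(1)}$. So, with probability tending to one,
\begin{equation}\label{eq:event1}
V > \delta \quad\text{and}\quad N(V-\delta) \le m.
\end{equation}

\medskip\noindent\emph{Step 2: squeezing.}
Run the procedure on the response $\sqrt n\,\by/\|\by\|$, which does not change $T$. Lemma~\ref{lm:coherence} gives $\mu = O_{\P}(\sqrt{(\log p)/n})$, and Lemma~\ref{lm:gauss} gives $\|\bu\|_\infty \le \|\bg\|_\infty + \theta + o_{\P}(1) = O_{\P}(\sqrt{\log p})$. Thus $m\mu = o_{\P}(1)$ and
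\[
12m\mu\|\bu\|_\infty + \|\bu - \bg - \bbeta/\tau\|_\infty = O_{\P}(n^{-1/4}\log p) = o_{\P}(\delta).
\]
By Lemma~\ref{lm:greedy}, with probability tending to one, no variable is dropped and
\begin{equation}\label{eq:event2}
|C_i - Z_i| < \delta/2 \quad\text{for all } i \notin A,
\end{equation}
as long as $|A| \le m$. We work on this event, intersected with \eqref{eq:event1}.

Suppose that $A \subset \{j \in S : Z_j \ge V - \delta\}$, as is true at the start. Then $|A| \le m$, so \eqref{eq:event2} applies. The noise variable attaining $V$ has a score above $V - \delta/2 > 0$. Hence the procedure continues, and the next variable $j$ to enter has $Z_j > V - \delta$. Either $j$ is a noise variable, or the supposition still holds after $j$ is added. So a noise variable enters after at most $N(V-\delta)$ signal variables.

When it enters, its score is the largest and is below $V + \delta/2$. By \eqref{eq:event2}, every variable with $Z_i \ge V + \delta$ must already be active. Therefore
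\[
N(V+\delta) \le T - 1 \le N(V-\delta).
\]
Together with \eqref{eq:count}, this gives $T = 1 + (1+o_{\P}(1))\Lambda W + O_{\P}(\sqrt\Lambda)$, which implies both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $h = \sqrt{2n(\log p)/k}$. The bound $k \le c_4n\log^{0.99}p$ gives $h \ge \sqrt{2/c_4}\,\log^{0.005}p$, so $\log\log p = o(h)$. The condition $k(\log p)/n \to \infty$ gives $\theta^2 \le n/k = o(h)$. Moreover, $\log(n/p)$ and $\log(k/(p-k))$ are both $O(\log\log p)$. Hence $R \sim h \to \infty$, and
\begin{equation}\label{eq:logLambda}
\log\Lambda = \theta t + o(h) = (\kappa + o(1))R, \qquad\text{where } \kappa = \theta\sqrt{\frac kn} = \left(1 + \frac{n\sigma^2}{kM^2}\right)^{-1/2}.
\end{equation}
Since $\kappa \le 1$, the bound $T = O_{\P}(1+\Lambda)$ yields $\log T \le (1+o_{\P}(1))R$. If $n\sigma^2/(kM^2) \to 0$, then $\kappa \to 1$ and $\Lambda \to \infty$. Theorem~\ref{thm:law} then yields $\log T = \log\Lambda + O_{\P}(1) = (1+o_{\P}(1))R$.
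\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lm:greedy}]
Put $\rho = m\mu \le 1/4$, and let $|A| \le m$. Every vector $\ba$ supported on $A$ satisfies
\[
\|\bG\ba - \ba\|_\infty \le \rho\|\ba\|_\infty \le \rho\|(\bG\ba)_A\|_\infty + \rho\|\bG\ba - \ba\|_\infty,
\]
and therefore
\begin{equation}\label{eq:key}
\|\bG\ba - \ba\|_\infty \le 2\rho\|(\bG\ba)_A\|_\infty.
\end{equation}
In particular $(\bG\ba)_A = \bm 0$ forces $\ba = \bm 0$, so the active columns are linearly independent. We apply \eqref{eq:key} to three vectors.

First take the direction $\bd$, for which $(\bG\bd)_A = \bs$. Then $|d_j - s_j| \le 1/2$ for all $j \in A$. So each coefficient $b_j$, which is zero when $j$ enters, always moves in the direction $s_j$. This proves (a).

Next take the current coefficient vector $\bb$, for which $\bG\bb = \bu - \bX^\top\br$. All three procedures have $\|\bX_A^\top\br\|_\infty \le \|\bu\|_\infty$, so $\|(\bG\bb)_A\|_\infty \le 2\|\bu\|_\infty$. For $i \notin A$ we have $b_i = 0$, and hence
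\[
|\bX_i^\top\br - u_i| = |(\bG\bb)_i| \le 4\rho\|\bu\|_\infty.
\]
This proves (b) for the lasso and least angle regression.

Last, for $i \notin A$, take the least-squares coefficients $\ba$ of $\bX_i$ on the active columns. The entries of $(\bG\ba)_A = \bX_A^\top\bX_i$ are at most $\rho$ in absolute value, so $|(\bG\ba)_i| \le 2\rho^2$. Since $w_i^2 = G_{ii} - (\bG\ba)_i$, we get $|w_i - 1| \le |w_i^2 - 1| \le \rho + 2\rho^2 \le 2\rho \le 1/2$. Thus, for forward stepwise,
\[
\big|C_i - |u_i|\big| \le \frac{|\bX_i^\top\br - u_i| + |w_i - 1|\,|u_i|}{w_i} \le 12\rho\|\bu\|_\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:coherence}]
Each $G_{ii}$ has the law of $\chi^2_n/n$. For $i < j$,
\[
G_{ij} = \frac12\left\|\frac{\bX_i + \bX_j}{\sqrt2}\right\|^2 - \frac12\left\|\frac{\bX_i - \bX_j}{\sqrt2}\right\|^2,
\]
and both squared norms have this law too. Apply \eqref{eq:chi} and a union bound to these $p^2$ variables.
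\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:gauss}]
Put $\bv = \bbeta/(\tau\sqrt n)$, so that $\|\bv\|_\infty \le k^{-1/2}$, and let $\bx_1,\dots,\bx_n$ be the rows of $\bX$. The pairs $(\sqrt n\,\bx_i,\ y_i/\tau)$ are independent and jointly normal, with standard normal marginals and cross-covariance $\bv$. Given $\by$, the vectors $\sqrt n\,\bx_i$ are therefore independent with laws $\N((y_i/\tau)\bv,\ \bI - \bv\bv^\top)$. Summing them with weights $y_i/\|\by\|$ shows that
\[
\bu \mid \by \ \sim\ \N\big((\|\by\|/\tau)\bv,\ \bI - \bv\bv^\top\big).
\]
Let $\xi \sim \N(0,1)$ be independent of everything else. Then $\bg = \bu - (\|\by\|/\tau)\bv + \xi\bv$ is $\N(\bm 0,\bI_p)$, and
\[
\bu - \bg - \bbeta/\tau = \big(\|\by\|/\tau - \sqrt n - \xi\big)\bv.
\]
The scalar factor is $O_{\P}(1)$ because $\|\by\|^2/\tau^2 \sim \chi^2_n$.
\end{proof}

\subsection{Theorem \ref{thm:drop}}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
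Call the stated number $m+1$. If $m = 0$ there is nothing to prove. Otherwise $1 \le m < \frac1{26}\sqrt{n/\log p}$, so $x = \sqrt{40(\log p)/n}$ satisfies $x \le mx < 1/4$. By Lemma~\ref{lm:coherence}, $\P(\mu \ge x) \le 2p^{-3} \le p^{-2}$. When $\mu < x$, Lemma~\ref{lm:greedy}(a) shows that nothing is dropped while at most $m$ variables are active.
\end{proof}

\end{document}
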